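\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ab}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\ep}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\alb}{\bar\alpha}
\newcommand{\sh}{\hat\sigma}
\newcommand{\Oa}{\ensuremath{{\cal O}(\alpha)}}
\newcommand{\AAff}{\ensuremath{\gamma\gamma\to f\bar f}}
\newcommand{\tc}{\theta_{\rm cut}}

\begin{document}

\begin{center}
{\Large\bf Light Fermion Pairs in $\gamma\gamma$ Collisions with Angular Cuts:\\[.5ex]
Closed-Form QED Corrections and\\[.5ex] Leading Logarithms to All Orders}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
With angular cuts on both fermions, the \Oa\ QED corrections to \AAff\ have so far
required a numerical integration over the phase space of the radiated photon. For
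light fermions we carry out this integration analytically. The joint distribution of
the two fermion angles is elementary. The distribution in one angle is given by
dilogarithms for any acceptance window and any longitudinal boost of the
$\gamma\gamma$ system. The cross section with a symmetric cut $\tc$ is given by
polylogarithms of weight at most three, for each helicity of the photons. The formulas
agree with the Monte Carlo results of Denner and Dittmaier and show a strong dependence
on the polarization: at $\tc=20^\circ$ the correction is $+0.3303\%$ for unpolarized
photons and $-0.1372\%$ for opposite helicities. Beyond \Oa, we sum the photonic double
logarithms of the cut angle to all orders. The result is an integral of the Bessel
function $I_0$.

\section{Introduction}

Lepton-pair production is the natural reference reaction for the luminosity of a photon
collider. The quantity needed for this purpose is the cross section with both leptons
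inside the detector. Denner and Dittmaier \cite{DD} calculated its \Oa\ electroweak
corrections for arbitrary light fermions. They gave the virtual corrections analytically
and integrated the bremsstrahlung by Monte Carlo methods at selected cut angles.

Later predictions with cuts include fermion masses and beam polarization
\cite{MMS,DM,SdE} as well as corrections to the radiative process \cite{eeg}. They also
rely on numerical integration. Closed formulas are known for \emph{total} cross sections,
where the fermion mass regulates the forward peak: for polarized
$\gamma\gamma\to Q\bar Q$ \cite{KKMV}, for $e^+e^-\to\gamma\gamma$ \cite{Lee}, and for
Compton scattering \cite{LSZ}. At the next order there are two-loop amplitudes
\cite{twoloop} and numerical results for related observables \cite{nnlo}. The total
Compton cross section has been calculated at that order and its leading logarithms
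resummed \cite{Li}. For \AAff\ with angular cuts we know neither of a closed \Oa\ formula
nor of a resummation.

Here we supply both. The \Oa\ calculation rests on the observation that each squared
bremsstrahlung amplitude is a function of the two fermion energies times a function of
the two polar angles. Integrating over the energies at fixed opening angle, as one does
for the energy--energy correlation \cite{BBEL}, turns the cross section into a
convolution on the sphere. Poisson's and Green's formulas then reduce it to simple
integrals. The resummation uses the fermion-exchange ladder of Refs.~\cite{GGLF,KL},
which we integrate with the boundary conditions imposed by the cuts.

Section~2 fixes the notation. Section~3 contains the derivations, with the main results
in (\ref{dist2}), (\ref{dist0}), (\ref{main})--(\ref{F0}), and (\ref{DL}). In Section~4
we evaluate them and compare with Ref.~\cite{DD}. A summary follows in Section~5, and the
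appendix collects the required integrals.

\section{Conventions and lowest-order cross section}

We study
\begin{equation}
\gamma(k_1,\lambda_1)+\gamma(k_2,\lambda_2)\to f(p)+\bar f(\bar p)\ [+\gamma(k')]
\end{equation}
in the centre-of-mass system, with $s=(k_1+k_2)^2$. Terms that vanish for $m_f^2/s\to0$
at fixed angles are dropped. As in Ref.~\cite{DD}, $\theta_f$ is the angle between
${\bf p}$ and ${\bf k}_1$, and $\theta_{\bar f}$ is the angle between $\bar{\bf p}$ and
${\bf k}_2$. We define
\begin{equation}
a=\sin^2\frac{\theta_f}{2},\qquad b=\sin^2\frac{\theta_{\bar f}}{2},\qquad
\ab=1-a,\qquad \bb=1-b,
\end{equation}
so that $a=b$ in the absence of radiation. For a fermion with charge $Q_f$ and $N_f^c$
colours we set
\begin{equation}
\sh=\frac{4\pi\alpha^2N^c_fQ_f^4}{s},\qquad \alb=\frac{Q_f^2\alpha}{2\pi}.
\end{equation}
Final-state helicities are summed over. In QED, parity then leaves two independent cross
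sections, $\sigma^{+-}$ (with $|J_z|=2$) and $\sigma^{++}$ (with $J_z=0$). For degrees of
circular polarization $P_{1,2}$ one has
$\sigma=\frac12(1-P_1P_2)\sigma^{+-}+\frac12(1+P_1P_2)\sigma^{++}$. In lowest order
$\sigma^{++}$ vanishes and
\begin{equation}
\frac{\rd\sigma^{+-}_{\rm Born}}{\rd a}=\sh B(a),\qquad B(a)=\frac{a}{\ab}+\frac{\ab}{a},
\end{equation}
where the two terms belong to the two helicities of $f$.

The acceptance $g(a,b)$ equals 1 if $a$ and $b$ lie in two given closed subintervals of
$(0,1)$, and 0 otherwise. The photon is not restricted. A longitudinal boost with
rapidity $Y$ multiplies $a/\ab$ by $e^{2Y}$ and $b/\bb$ by $e^{-2Y}$. This class of
acceptances therefore covers polar-angle cuts in the laboratory for unequal photon
energies.

The symmetric cut of Ref.~\cite{DD} is $\tc<\theta_f,\theta_{\bar f}<180^\circ-\tc$,
that is, $\ep<a,b<\eb$. For it we use
\begin{equation}
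\ep=1-\eb=\sin^2\frac{\tc}{2},\qquad \kappa=\eb-\ep=\cos\tc,\qquad
x=\frac{\ep}{\eb}=\tan^2\frac{\tc}{2},\qquad L=-\ln x .
\end{equation}
The unpolarized Born cross section is then $\sh(L-\kappa)$.

\section{Radiative corrections}

\subsection{Classification and general remarks}

The \Oa\ corrections split into a QED part and a weak part, each of which is gauge
invariant. The weak part is purely virtual and is given as an analytic function of the
scattering angle in Ref.~\cite{DD}. We use it unchanged and denote its relative
contribution to the integrated cross section by $\delta_{\rm weak}$.

For the QED part we take three results from Section~3.3 of Ref.~\cite{DD}: the virtual
correction, the bremsstrahlung amplitudes, and the dipole subtraction terms (a variant of
those of Ref.~\cite{CS}). They are restated below in our variables. Sections~3.2--3.5
need no other input and make no approximation beyond $m_f^2/s\to0$. Section~3.6 works in
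the double-logarithmic approximation.

\subsection{Virtual corrections}

Let $\mu_\gamma=\ln(m_\gamma^2/s)$ and $\mu_f=\ln(m_f^2/s)$, where $m_\gamma$ is the
infrared regulator. The relative virtual correction to the Born term $a/\ab$ is
\begin{align}
\delta_{\rm virt}&=\alb\Big[-2\mu_\gamma(1+\mu_f)+\mu_f^2-\mu_f+\frac{4\pi^2}{3}-3+v(a)\Big],
\nonumber\\
v(a)&=\ln^2a+\Big(1+\frac2a\Big)\ln\ab+\frac{\ln^2\ab}{a^2}.
\end{align}
For the term $\ab/a$ one interchanges $a$ and $\ab$. The integrated dipoles, including
the spin-flip terms, contribute
\begin{equation}
2\delta^+_{\rm sub}+2\delta^-_{\rm sub}
=\alb\Big[2\mu_\gamma(1+\mu_f)-\mu_f^2+\mu_f-\frac{4\pi^2}{3}+6\Big].
\end{equation}
The two add up to the finite factor $\alb\,[3+v(a)]$.

\subsection{Real corrections}

\subsubsection*{\it Factorization of the squared amplitudes}

Let $x_1$ and $x_2$ be the energies of $f$ and $\bar f$ in units of $\sqrt s/2$, with
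$x_{1,2}<1<x_1+x_2$. Then
\begin{gather}
2pk_1=sx_1a,\qquad 2pk_2=sx_1\ab,\qquad 2\bar pk_1=sx_2\bb,\qquad 2\bar pk_2=sx_2b,
\nonumber\\
2pk'=s(1-x_2),\qquad 2\bar pk'=s(1-x_1),\qquad 2p\bar p=s(x_1+x_2-1).
\label{inv}
\end{gather}
The angle $\chi$ between ${\bf p}$ and $-\bar{\bf p}$ is fixed by the energies,
\begin{equation}
z\equiv\sin^2\frac\chi2=y_1y_2,\qquad y_i=\frac{1-x_i}{x_i}.
\end{equation}
All non-vanishing squared helicity amplitudes follow by Bose symmetry, CP, P, and crossing
from
\begin{equation}
|{\cal M}|^2=4Q_f^6e^6\,\frac{(pk_1)^2\,(p\bar p)}{(pk_2)(pk')(\bar pk_2)(\bar pk')},
\end{equation}
which holds for $\lambda_1=-\lambda_2=+1$, a left-handed $f$, and a final photon of
positive helicity. The phase space is $s\,\rd x_1\rd x_2\,\rd{\cal R}/(128\pi^3)$, where
$\rd{\cal R}$ is the normalized invariant measure on the orientations of the event.
Inserting (\ref{inv}) and summing over the final helicities gives
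$\rd\sigma=\sh\alb\,w\,\rd x_1\rd x_2\,\rd{\cal R}$ with
\begin{align}
w^{+-}&=W_{12}\Big(\frac{a^2}{\ab b}+\frac{\ab^2}{a\bb}\Big)
+W_{21}\Big(\frac{b^2}{a\bb}+\frac{\bb^2}{\ab b}\Big),&
W_{ij}&=\frac{x_i}{x_j}\,\frac{1-z}{z},\nonumber\\
w^{++}&=\frac{W^0_{12}+W^0_{21}}{a\ab\,b\bb},&
W^0_{ij}&=\frac{x_j}{x_i}\,y_j^2(1-z).
\label{w}
\end{align}

In the same normalization, the dipoles to be subtracted from $w^{+-}g(a,b)$ are
$d_{12}B(b)g(b,b)$ and $d_{21}B(a)g(a,a)$, where
\begin{equation}
d_{ij}=\frac{1}{1-x_j}\Big[\frac{2}{2-x_1-x_2}-1-\frac{x_1+x_2-1}{x_j}\Big].
\end{equation}
At fixed $x_{1,2}$, the orientation averages of $B(a)g(a,a)$ and $B(b)g(b,b)$ are both
equal to $\sigma^{+-}_{\rm Born}/\sh$. Moreover,
\begin{equation}
W_{12}+W_{21}-d_{12}-d_{21}=-\frac1{x_1}-\frac1{x_2},
\end{equation}
and the integral of this expression over $x_{1,2}$ is $-2$. We may therefore subtract
$(W_{12}+W_{21})B(a)g(a,a)$ instead of the dipoles, provided that $3+v$ is replaced by
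$1+v$. The complete correction with two-particle kinematics is then $\sh\alb V(a)\rd a$,
with
\begin{equation}
V(a)=B(a)+\frac{(1+a^2)\ln^2a+(1+\ab^2)\ln^2\ab}{a\ab}
+\frac{3-a}{a}\ln a+\frac{3-\ab}{\ab}\ln\ab .
\label{V}
\end{equation}
For $z\to0$, the coefficients of $W_{ij}$ in the subtracted integrand are
${\cal O}(\sqrt z)$, except on a set of orientations of measure ${\cal O}(\sqrt z)$ near
the edges of the acceptance. The subtracted integral thus converges absolutely, and the
order of integration is free.

\subsubsection*{\it Integration over the energies}

We use $\rd x_1\rd x_2=x_1^2x_2^2\,\rd y_1\rd y_2$ and integrate at fixed $z$. The weights
$W_{ij}$ and $W^0_{ij}$ yield, independently of the order of their indices, the kernels
\begin{align}
K_2(z)&=\frac{1-z}{z}\int_0^\infty\!\frac{\rd y}{(1+y)^3(y+z)}
=-\frac1z\Big[\frac{\ln z}{(1-z)^2}+\frac1{1-z}+\frac12\Big],\nonumber\\
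K_0(z)&=(1-z)\int_0^\infty\!\frac{y^2\,\rd y}{(1+y)^3(y+z)}
=\frac32-\frac1{1-z}-\frac{z^2\ln z}{(1-z)^2}.
\end{align}
The remaining measure $\rd z\,\rd{\cal R}$ is the product of the normalized solid angles
of the two fermions. It equals $\rd a\,\rd b\,\rd\phi/(2\pi)$, where $\phi$ is the
relative azimuth of ${\bf p}$ and $-\bar{\bf p}$.

Let $\Delta$ be the Laplacian on the sphere of antifermion directions. It acts as
$\partial_z\,z(1-z)\,\partial_z$ on functions of $z$ and as $\partial_b\,b\bb\,\partial_b$
on functions of $b$. For $h(z)=-\ln z/(1-z)$ one finds
$\Delta h=-\ln z/(1-z)^2-1/(1-z)$. Partial fractioning then gives
\begin{equation}
K_2=-\frac{\ln z+\frac32}{z}+(\Delta+1)h,\qquad
K_0=\frac32-\ln z+(\Delta-2)h .
\label{KD}
\end{equation}
We also note that
\begin{equation}
\int_0^1\rd z\,(\Delta+1)h=1+\zeta_2,\qquad \zeta_2=\frac{\pi^2}{6}.
\label{norm}
\end{equation}

\subsubsection*{\it Integration over the azimuth}

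With $\omega=e^{i\phi}$ we have
\begin{equation}
z=\Big|\sqrt{a\bb}-\sqrt{\ab b}\,\omega\Big|^2,\qquad
1-z=\Big|\sqrt{\ab\bb}+\sqrt{ab}\,\omega\Big|^2 .
\end{equation}
For $a>b$, the first expression extends $\ln z$ to a harmonic function on the disc
$|\omega|\le1$. On the unit circle, $(a-b)/z$ is the Poisson kernel for the point
$\omega=\sqrt{\ab b/(a\bb)}$. Likewise, $|\bb-a|/(1-z)$ is the Poisson kernel for the
point $\omega=-\sqrt{ab/(\ab\bb)}$ or its inverse, whichever lies in the disc. Poisson's
formula gives the azimuthal averages
\begin{gather}
\langle\ln z\rangle=\ln(a\bb),\qquad \Big\langle\frac1z\Big\rangle=\frac1{a-b},\qquad
\Big\langle\frac{\ln z}{z}\Big\rangle=\frac1{a-b}\ln\frac{(a-b)^2}{a\bb},\nonumber\\
\langle h\rangle=H\equiv\frac{\ln(\bb/a)}{\bb-a}.
\end{gather}
For $a\ne b$ the operator $\Delta$ commutes with the average, because $z>0$ and $h$ is
analytic at $z=1$. The averaged kernels ${\cal K}_J=\langle K_J\rangle$ for $a>b$ are
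therefore
\begin{align}
{\cal K}_2(a,b)&=-\frac{G}{a-b}+(\Delta+1)H,\qquad G=\ln\frac{(a-b)^2}{a\bb}+\frac32,
\nonumber\\
{\cal K}_0(a,b)&=\frac32-\ln(a\bb)+(\Delta-2)H .
\label{k}
\end{align}
For $a<b$ one uses ${\cal K}_J(a,b)={\cal K}_J(b,a)={\cal K}_J(\ab,\bb)$.

Collecting all terms, we obtain the joint distribution of the two angles in elementary
form:
\begin{align}
\frac{\sigma^{+-}}{\sh}&=\int_0^1\!\rd a\,g(a,a)\big[B(a)+\alb V(a)\big]
+\alb\int_0^1\!\rd a\int_0^1\!\rd b\,{\cal K}_2(a,b)\big[P(a,b)g(a,b)-2B(a)g(a,a)\big],
\nonumber\\
\frac{\sigma^{++}}{\sh}&=2\alb\int_0^1\!\rd a\int_0^1\!\rd b\,
\frac{{\cal K}_0(a,b)\,g(a,b)}{a\ab\,b\bb}.
\label{master}
\end{align}
Here
\begin{equation}
P(a,b)=\frac{a^2+\bb^2}{\ab b}+\frac{\ab^2+b^2}{a\bb}
=\frac{1+a^2}{\ab b}+\frac{1+\ab^2}{a\bb}+\frac{(a-\ab)b-1-a}{a\ab},
\label{P}
\end{equation}
which obeys $P(a,b)=P(b,a)=P(\ab,\bb)$ and $P(a,a)=2B(a)$.

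\subsection{Angular distribution}

We now integrate over $b$ at fixed $a$. By reflection it is enough to treat $b<a$. In the
term with $G$, the pole at $b=a$ is removed by
\begin{equation}
\frac{P(a,b)-2B(a)}{a-b}=\frac1{a\ab}\Big[\frac{1+a^2}{b}-\frac{1+\ab^2}{\bb}-(a-\ab)\Big].
\label{Pdiff}
\end{equation}
In the terms with $H$ we apply Green's formula,
\begin{equation}
\int\rd b\;\varphi\,\Delta H=b\bb\,(\varphi\,\partial_bH-H\,\partial_b\varphi)
+\int\rd b\;H\,\Delta\varphi,
\end{equation}
together with $\Delta b^{-1}=b^{-2}$, $\Delta\bb^{-1}=\bb^{-2}$, and $\Delta b=1-2b$. In
terms of the integrals $h_j$ and $\bar h_j$ of the appendix, a primitive of
$P\,(\Delta+1)H$ is
\begin{align}
R_2(a,b)={}&b\bb\,(P\,\partial_bH-H\,\partial_bP)+\frac{1+a^2}{\ab}(h_1+h_2)
+\frac{1+\ab^2}{a}(\bar h_1+\bar h_2)\nonumber\\
&-\Big(2+\frac1{a\ab}\Big)h_0+\frac{a-\ab}{a\ab}\,\bb\Big(1-\ln\frac{\bb}{a}\Big),
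\label{R2}
\end{align}
and a primitive of ${\cal K}_0/(b\bb)$ is
\begin{align}
R_0(a,b)={}&\partial_bH+\frac{\bb-b}{b\bb}H+h_2-2h_1+\bar h_2-2\bar h_1\nonumber\\
&+\Big(\frac32-\ln a\Big)\ln\frac b{\bb}+\Li_2(b)+\frac12\ln^2\bb .
\label{R0}
\end{align}
With the integrals $J_0,\dots,J_3$ of the appendix, taken at $(a,b)$, we define
\begin{align}
U_2(a,b)&=R_2(a,a)-R_2(a,b)-2B(a)J_0
-\frac{(1+a^2)J_1-(1+\ab^2)J_2-(a-\ab)J_3}{a\ab},\nonumber\\
U_0(a,b)&=R_0(a,a)-R_0(a,b).
\end{align}

Let the antifermion be confined to $b_1<b<b_2$. For $b_1<a<b_2$,
Eqs.~(\ref{norm}), (\ref{master}), and (\ref{Pdiff}) give
\begin{align}
\frac{\rd\sigma^{+-}}{\rd a}&=\sh\Big\{B(a)+\alb\big[V(a)-2(1+\zeta_2)B(a)
+U_2(a,b_1)+U_2(\ab,\bb_2)\big]\Big\},\label{dist2}\\
\frac{\rd\sigma^{++}}{\rd a}&=\frac{2\sh\alb}{a\ab}\big[U_0(a,b_1)+U_0(\ab,\bb_2)\big].
\label{dist0}
\end{align}
For $a>b_2$ the Born term is absent, and the square brackets are replaced by
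$U_J(a,b_1)-U_J(a,b_2)$. For $a<b_1$ they are replaced by
$U_J(\ab,\bb_2)-U_J(\ab,\bb_1)$. Combined with the weak corrections of Ref.~\cite{DD},
this makes the entire \Oa\ angular distribution explicit.

\subsection{Integrated cross section}

For the symmetric cut we write
\begin{equation}
\sigma=\sh\Big\{(1-P_1P_2)\Big[(L-\kappa)(1+\delta_{\rm weak})+\frac{Q_f^2\alpha}{\pi}F_2\Big]
+(1+P_1P_2)\frac{Q_f^2\alpha}{\pi}F_0\Big\}.
\label{main}
\end{equation}
The result for the two functions is
\begin{align}
F_2={}&\frac{(1-x^2)D_--D_+}{\ep^2}+8S_{1,2}(x)-2S_{1,2}(x^2)+4\Li_3(-x)\nonumber\\
&+(2\kappa-3-2L-4l_+)\Li_2(x)+(2L-1)\Li_2(-x)+\frac{L^3}{6}+\frac12Ll_+(L-l_+)\nonumber\\
&+\zeta_2(4l_+-L)+\kappa\Big[1+2l_-^2-l_--\frac12l_+(1+L+l_+)\Big]
-L^2\Big[x+\frac{x^2}{2}+\frac{3-2\ep}{4}\Big]\nonumber\\
&+L\Big[\frac1{2\kappa}-x-\frac1x+\frac{1+\ep}{2}\Big]
+x-\frac32x^2-\frac1x-3\zeta_3+\frac52\zeta_2+\frac12,
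\label{F2}\\[1ex]
F_0={}&\Big(\frac1{x^2}-x^2\Big)D_--\Big(\frac1{x^2}-1\Big)D_+-2\Li_3(x^2)-4L\,\Li_2(x)
+\frac{1-x^2}{2}L^2\nonumber\\
&+L\Big[\frac4\kappa-3-x-\frac1x\Big]-\frac1x-3x-\frac32x^2+2\zeta_3-\frac52 ,
\label{F0}
\end{align}
with the abbreviations
\begin{gather}
l_\pm=\ln(1\pm x),\qquad S_{1,2}(x)=\frac12\int_0^x\frac{\rd t}{t}\ln^2(1-t),\nonumber\\
D_-=\Li_2(1-x)=\zeta_2-\Li_2(x)+Ll_-,\qquad D_+=\zeta_2+2\Li_2(-x)-2Ll_+ .
\end{gather}

To derive these formulas we differentiate with respect to the cut. A prime denotes
$\rd/\rd L=-\ep\eb\,\rd/\rd\ep$. We exclude the strip $|a-b|<\eta$ from (\ref{master}),
set $N(a)=J_0(a,a-\eta)$, and let $\eta\to0$ at the end. The symmetries of ${\cal K}_J$
and $P$ give
\begin{align}
4F_2&=\int_\ep^{\eb}\!\rd a\,\Big\{V(a)-2B(a)\big[1+\zeta_2+N(a)+N(\ab)\big]\Big\}
+2\int_{\ep+\eta}^{\eb}\!\rd a\int_\ep^{a-\eta}\!\rd b\;{\cal K}_2P,\nonumber\\
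F_0&=\int_\ep^{\eb}\!\rd a\int_\ep^a\!\rd b\;\frac{{\cal K}_0}{a\ab\,b\bb}.
\end{align}
The edges $a=\eb$ and $b=\ep$ of the triangle contribute equally to the derivative. Along
the first, the integral of ${\cal K}_2P$ is $U_2(\eb,\ep)+2B(\ep)N(\eb)$. Hence
\begin{align}
F_2'&=\ep\eb\Big[\frac12V(\ep)+U_2(\eb,\ep)\Big]
+\frac{1+\kappa^2}{2}\big[N(\eb)-N(\ep)-1-\zeta_2\big],\nonumber\\
F_0'&=2U_0(\eb,\ep).
\end{align}
The dependence on $\eta$ cancels in $N(\eb)-N(\ep)$. Inserting the special values
(\ref{specJ})--(\ref{specH}) from the appendix, we find
\begin{align}
F_2'={}&2\Big(x^2+x-1+\frac1x+\frac1{x^2}\Big)D_--\Big(1+\frac2x+\frac2{x^2}\Big)D_+
-4\eb^2\Li_2(x)+2\kappa\zeta_2\nonumber\\
&+(x+x^2-\ep)L^2-(1+\kappa^2)l_-^2+\frac{\kappa^2-3}{2}\,l_-
+L\Big[2x-\frac2x-\frac1{4\kappa^2}+\frac54-\ep\Big]\nonumber\\
&+3x^2-2x-\frac2x+\frac1{2\kappa}+3\ep-4\ep^2+\frac12\ep\eb\,V(\ep),
\label{F2p}\\[1ex]
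\frac12F_0'={}&\Big(\frac1x-x\Big)^2D_-+\Big(2-\frac1{x^2}\Big)D_++\frac{x^2}{2}L^2+4Ll_+
+L\Big[3+x-\frac1x-\frac1{\kappa^2}\Big]\nonumber\\
&-\frac1x-\frac32+x+\frac32x^2+\frac2\kappa .
\label{F0p}
\end{align}
The rules (\ref{rules}) show that (\ref{F2}) and (\ref{F0}) have exactly these
derivatives. Both functions must vanish for $L\to0$, where the acceptance closes. They do
so, because in this limit $L/\kappa\to2$, $D_\pm\to0$, $S_{1,2}(1)=\zeta_3$, and
$\Li_3(-1)=-\frac34\zeta_3$. This establishes (\ref{F2}) and (\ref{F0}).

For small cut angles all poles in $x$ cancel, and
\begin{align}
F_2&=\frac{L^3}{6}-\frac34L^2+\Big(\frac32-\zeta_2\Big)L+\frac{11}4+\frac32\zeta_2-3\zeta_3
-x\Big(\frac{14}3L+\frac{35}9-2\zeta_2\Big)+{\cal O}(x^2L^2),\nonumber\\
F_0&=\frac{L^2}{2}-\frac L2-\frac{13}4+\zeta_2+2\zeta_3
+x\Big(\frac43L-\frac{44}9\Big)+{\cal O}(x^2L^2).
\label{asy}
\end{align}
Although the mass singularities cancel, the relative correction therefore grows like
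$Q_f^2\alpha L^2/(6\pi)$. The two leading terms $L^3/6-L^2/4$ of the unpolarized sum have
the same coefficients as the mass logarithms in the total cross sections of
Refs.~\cite{Lee,LSZ}.

\subsection{Leading logarithms beyond \boldmath\Oa}

We next sum the photonic corrections of the form $\sh\alb^nL^{2n+1}$. Closed fermion loops
and additional pairs are not included. We rely on the standard result for fermion exchange
in the double-logarithmic approximation \cite{GGLF,KL}. In a cross section summed over
photon emission, the Sudakov logarithms of real and virtual bremsstrahlung cancel. The
remaining double logarithms come from ladders with the fermion line in the $t$ channel and
photons as rungs.

More precisely, let $q_0=k_1-p,\;q_1,\dots,\;q_n=\bar p-k_2$ be the exchanged momenta. Let
$\xi_i$ be their Sudakov components along $k_1$, and ${\bf q}_i$ their transverse
components. The ladder with $n$ rungs contributes
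\begin{equation}
\rd\sigma_n=\sh\,\frac{\rd{\bf q}_0^2}{{\bf q}_0^2}\prod_{i=1}^n
\alb\,\frac{\rd\xi_{i-1}}{\xi_{i-1}}\,\frac{\rd{\bf q}_i^2}{{\bf q}_i^2}
\label{ladder}
\end{equation}
in the region
\begin{equation}
1\gg\xi_0\gg\dots\gg\xi_n=\frac{{\bf q}_n^2}{s},\qquad
\frac{{\bf q}_0^2}{\xi_0}\ll\dots\ll\frac{{\bf q}_n^2}{\xi_n}.
\label{order}
\end{equation}
These orderings express that the photons are on shell and that each fermion propagator is
dominated by its transverse momentum. The outgoing fermions carry almost the full energies
of their parent photons and inherit their helicities. Chirality conservation then
restricts the ladder to $\sigma^{+-}$.

The cuts enter only at the ends of the ladder, through $a={\bf q}_0^2/s$ and
$b={\bf q}_n^2/s$. To allow for a boost we require $a>e^{-L_1}$ and $b>e^{-L_2}$. In the
variables $u_i=-\ln\xi_i$ and $v_i=\ln(\xi_is/{\bf q}_i^2)$, the measure (\ref{ladder}) is
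flat and the region becomes
\begin{equation}
0<u_0<u_1<\dots<u_n<L_2,\qquad 0=v_n<v_{n-1}<\dots<v_0<L_1-u_0 .
\end{equation}
This region is bounded, so no infrared cutoff is needed for the inner momenta. The same
happens in $\gamma^*\gamma^*$ scattering \cite{BL}. At fixed $u_0=u$ it is a product of two
$n$-dimensional simplices, with volume $(L_1-u)^n(L_2-u)^n/(n!)^2$. The sum over $n$ gives
the contribution of the forward peak,
\begin{equation}
\sigma^{+-}_{\rm forward}=\sh\int_0^{\min(L_1,L_2)}\!\rd u\;
I_0\Big(2\sqrt{\alb\,(L_1-u)(L_2-u)}\Big),
\end{equation}
where $I_0$ is the modified Bessel function. For the symmetric cut the backward peak
contributes equally, and
\begin{equation}
\sigma^{\rm unpol}_{\rm DL}=\frac12\sigma^{+-}_{\rm DL}
=\sh\int_0^L\!\rd u\;I_0\big(2\sqrt{\alb}\,u\big)
=\sh\Big[L+\frac{\alb L^3}{3}+\frac{\alb^2L^5}{20}+\frac{\alb^3L^7}{252}+\dots\Big].
\label{DL}
\end{equation}

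The exact formula (\ref{master}) confirms the input (\ref{ladder}) at \Oa. For $a\ll1$,
the double logarithm $\ln^2a/a$ in $V(a)$ cancels against the subtraction term integrated
over $b\gg a$. For strongly ordered $a,b\ll1$, the remainder is
${\cal K}_2P\simeq\min(-\ln a,-\ln b)/(ab)$. This is (\ref{ladder}) for $n=1$, integrated
over $\xi_0$. Accordingly, the second term of (\ref{DL}) agrees with (\ref{asy}).

From ${\cal O}(\alpha^2)$ on, an angular cut does not act like a fermion mass, which is
the regulator in the total cross section of Ref.~\cite{Li}. A mass would bound all
${\bf q}_i^2$ from below. For $n=2$ the additional condition $u_1+v_1<L$ would remove a
volume $L^5/120$ and turn the coefficient $1/20$ in (\ref{DL}) into $1/24$.

\section{Numerical results}

We use $\alpha=1/137.0359895$ and $Q_f^2=1$. The numbers in Table~\ref{tab} were evaluated
by hand from (\ref{F2}) and (\ref{F0}), using the power series of the polylogarithms. No
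numerical integration is involved. The relative QED corrections for opposite photon
helicities and for unpolarized photons are
\begin{equation}
\delta^{+-}=\frac\alpha\pi\,\frac{F_2}{L-\kappa},\qquad
\delta^{\rm unpol}=\frac\alpha\pi\,\frac{F_2+F_0}{L-\kappa}.
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||r|r|r||r|r||c|}
\hline
$\tc$&$L-\kappa$&$F_2$&$F_0$&$\delta^{+-}/\%$&$\delta^{\rm unpol}/\%$&
$\delta^{\rm unpol}/\%$ from Ref.~\cite{DD}\\ \hline\hline
$5^\circ$ &5.2664&$12.1682$&17.2845&$0.5367$&$1.2990$&$1.30$\\ \hline
$10^\circ$&3.8877&$2.1988$&10.2468&$0.1314$&$0.7436$&$0.74447\pm0.00080$\\ \hline
$20^\circ$&2.5311&$-1.4945$&5.0936&$-0.1372$&$0.3303$&$0.33124\pm0.00069$\\ \hline
$40^\circ$&1.2553&$-1.8197$&1.7231&$-0.3367$&$-0.0179$&$-0.02$\\ \hline
\end{tabular}
\end{center}
\caption{Closed-form QED corrections to $\gamma\gamma\to\ell^-\ell^+$ and the Monte Carlo
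values from Tables~1 and 2 of Ref.~\cite{DD}}
\label{tab}
\end{table}

At $5^\circ$ and $40^\circ$ the results agree with Ref.~\cite{DD} to the digits given
there. At $10^\circ$ and $20^\circ$ they agree with its most precise values within 1.1 and
1.4 standard deviations.

Ref.~\cite{DD} remarks that the cross sections for polarized beams differ from the
unpolarized one only in normalization. Equation~(\ref{main}) shows that this holds for the
Born term and the weak correction, but not for the QED correction. The reason is the
radiative $J_z=0$ cross section, which was studied numerically in Refs.~\cite{MMS,eeg}. At
$10^\circ$ it accounts for more than four fifths of $\delta^{\rm unpol}$, and at
$20^\circ$ the corrections $\delta^{+-}$ and $\delta^{\rm unpol}$ have opposite signs.
Applying the unpolarized correction to a pure $|J_z|=2$ sample would shift the luminosity
by $0.3\%$ to $0.8\%$ for the cuts of Table~\ref{tab}. The correction $\delta^{+-}$ passes
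through zero at $\tc\approx13.5^\circ$.

The leading ${\cal O}(\alpha^2)$ term of (\ref{DL}), relative to $\sh L$, is
$1.0\times10^{-4}$ at $5^\circ$ and $4\times10^{-5}$ at $10^\circ$. As (\ref{asy}) shows,
subleading logarithms are important at these angles. The two numbers therefore indicate
only the order of magnitude of the photonic two-loop correction.

\section{Summary}

We have integrated the \Oa\ QED corrections to \AAff\ analytically for light fermions with
angular cuts. The calculation reduces to two elementary kernels on the sphere. They give
the angular distribution in closed form for any acceptance window and longitudinal boost,
and the cross section with a symmetric cut for any circular polarization of the beams.
These formulas replace the Monte Carlo integration of Ref.~\cite{DD} and separate its
result into a $|J_z|=2$ part and a $J_z=0$ part, which behave very differently.

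For small cut angles the corrections are governed by double logarithms, which we have
summed to all orders in the ladder approximation. A complete ${\cal O}(\alpha^2)$
prediction would also require the subleading logarithms, the non-logarithmic terms, and
the contributions of fermion pairs. These have not been calculated here.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}
\section*{List of integrals}

Throughout, $0<b<a<1$. Every formula in the first two groups can be checked by
differentiation with respect to $b$. With $G=G(a,b')$ from (\ref{k}), the definite
integrals are
\begin{align}
J_0&=-\int_0^b\frac{G\,\rd b'}{a-b'}
=\ln^2(a-b)-\ln^2a+\Big[\frac32-\ln(a\ab)\Big]\ln\frac{a-b}{a}
-\Li_2\Big(-\frac a{\ab}\Big)+\Li_2\Big(\frac{b-a}{\ab}\Big),\nonumber\\
J_1&=\int_b^a\frac{G\,\rd b'}{b'}
=\Big(\frac32+\ln a\Big)\ln\frac ab+2\Li_2\Big(\frac ba\Big)-2\zeta_2+\Li_2(a)-\Li_2(b),
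\nonumber\\
J_2&=\int_b^a\frac{G\,\rd b'}{1-b'}
=\frac{\ln^2\bb-\ln^2\ab}{2}+\Big(\frac32-\ln a\Big)\ln\frac{\bb}{\ab}
+2\Li_2\Big(\frac{\ab}{\bb}\Big)-2\zeta_2,\nonumber\\
J_3&=\int_b^aG\,\rd b'
=(a-b)\Big[2\ln(a-b)-\ln a+\frac12\Big]-\bb\ln\bb+\ab\ln\ab .
\end{align}
With $\ell=\ln(\bb/a)$, the primitives $h_j=\int\rd b\,H/b^j$ and
$\bar h_j=\int\rd b\,H/\bb^j$ are
\begin{align}
h_0&=\Li_2\Big(1-\frac{\bb}{a}\Big),\nonumber\\
h_1&=\frac1{\ab}\big[h_0-\Li_2(b)-\ln a\ln b\big],&
h_2&=\frac1{\ab}\Big[h_1-\frac\ell b-\ln\frac b{\bb}\Big],\nonumber\\
\bar h_1&=\frac1a\Big[h_0+\frac{\ell^2}{2}\Big],&
\bar h_2&=\frac1a\Big[\bar h_1-\frac{1+\ell}{\bb}\Big].
\end{align}
In addition, $\int\rd b\,(\bb-a)H=\bb(1-\ell)$.

For the symmetric cut we need these functions at $a=\eb$. The reflection and inversion
relations of the dilogarithm, together with $\Li_2(\ep)=-\Li_2(-x)-\frac12l_+^2$, give
$\Li_2(\eb)-\Li_2(\ep)+L\ln\eb=D_+$. At $b=\ep$ they lead to
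\begin{align}
J_0&=l_-\Big(l_-+\frac32\Big)+\Li_2(x)+\Li_2(-x),&
J_1&=\frac32L+2\Li_2(x)-2\zeta_2+D_+,\nonumber\\
J_2&=\frac32L+2\Li_2(x)-2\zeta_2-\frac{L^2}{2},&
J_3&=\kappa\Big(2l_-+\frac12\Big)-\ep L,
\label{specJ}
\end{align}
and for $\eta\to0$ to
\begin{equation}
N(\eb)-N(\ep)=\zeta_2+\frac{L^2}{2}-\frac32L+2\Li_2(-x).
\end{equation}
Let $[\,\cdot\,]$ denote the value at $b=\eb$ minus the value at $b=\ep$. Then
\begin{align}
[h_0]&=D_-,& [\bb(1-\ell)]&=\ep L-\kappa,\nonumber\\
[h_1]&=\frac{D_--D_+}{\ep},& [h_2]&=\frac1\ep\Big([h_1]+\frac L{\eb}-2L\Big),\nonumber\\
[\bar h_1]&=\frac1{\eb}\Big(D_-+\frac{L^2}{2}\Big),&
[\bar h_2]&=\frac1{\eb}\Big([\bar h_1]-\frac{1-L}{\ep}+\frac1{\eb}\Big).
\end{align}
The boundary terms in (\ref{R2}) and (\ref{R0}) follow from
\begin{align}
b=\eb:&\quad H=\frac L\kappa,\quad \partial_bH=\frac1{\ep\kappa}-\frac L{\kappa^2},\quad
P=\frac{1+\kappa^2}{\ep\eb},\quad \partial_bP=\frac{\kappa}{\ep^2\eb^2},\nonumber\\
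b=\ep:&\quad H=\frac1{\eb},\quad \partial_bH=\frac1{2\eb^2},\quad
P=2x^2+\frac2{x^2},\quad \partial_bP=\frac{2\ep}{\eb^3}-\frac{2\eb}{\ep^3}.
\label{specH}
\end{align}
Finally, with $\ln\eb=-l_+$ and $\ln\ep=-L-l_+$, the derivatives with respect to $L$ that
connect (\ref{F2}) and (\ref{F0}) to (\ref{F2p}) and (\ref{F0p}) are
\begin{gather}
x'=-x,\qquad \ep'=-\ep\eb,\qquad \kappa'=2\ep\eb,\qquad l_+'=-\ep,\qquad
l_-'=\frac\ep\kappa,\nonumber\\
D_+'=2\ep L,\qquad D_-'=\frac{\ep L}{\kappa},\qquad
\big(\Li_2(\pm x)\big)'=l_\mp,\qquad \big(\Li_3(\pm x)\big)'=-\Li_2(\pm x),\nonumber\\
\big(\Li_3(x^2)\big)'=-4\Li_2(x)-4\Li_2(-x),\nonumber\\
\big(S_{1,2}(x)\big)'=-\frac12l_-^2,\qquad \big(S_{1,2}(x^2)\big)'=-(l_++l_-)^2 .
\label{rules}
\end{gather}

\begin{thebibliography}{99}
\bibitem{DD} A.~Denner and S.~Dittmaier, Eur.\ Phys.\ J.\ C9 (1999) 425, hep-ph/9812411.
\bibitem{MMS} V.~Makarenko, K.~M\"onig and T.~Shishkina, hep-ph/0306135.
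\bibitem{DM} M.~Demirci and M.F.~Mustamin, arXiv:2105.05340.
\bibitem{SdE} H.-S.~Shao and D.~d'Enterria, arXiv:2407.13610.
\bibitem{eeg} {\it $ee\gamma$ production at photon--photon colliders at complete
electroweak NLO accuracy}, arXiv:2208.04512.
\bibitem{KKMV} B.A.~Kniehl, A.V.~Kotikov, Z.V.~Merebashvili and O.L.~Veretin,
arXiv:0905.1649.
\bibitem{Lee} R.N.~Lee, Nucl.\ Phys.\ B960 (2020) 115200, arXiv:2006.11082.
\bibitem{LSZ} R.N.~Lee, M.D.~Schwartz and X.~Zhang, arXiv:2102.06718.
\bibitem{twoloop} C.~Anastasiou, E.W.N.~Glover and M.E.~Tejeda-Yeomans, hep-ph/0201274;
V.A.~Stotsky, arXiv:2611.13403.
\bibitem{nnlo} {\it Low-energy $e^+e^-\to\gamma\gamma$ at NNLO in QED}, arXiv:2512.22929;
{\it NNLO QCD corrections to $\gamma\gamma\to Q\bar Q$ from Local Unitarity combined with
Coulomb resummation and NLO EW effects}, arXiv:2509.13439.
\bibitem{Li} H.T.~Li et al., {\it Compton scattering total cross section at
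next-to-next-to-leading order and resummation of leading logarithms}, arXiv:2511.09330.
\bibitem{BBEL} C.L.~Basham, L.S.~Brown, S.D.~Ellis and S.T.~Love,
Phys.\ Rev.\ Lett.\ 41 (1978) 1585.
\bibitem{GGLF} V.G.~Gorshkov, V.N.~Gribov, L.N.~Lipatov and G.V.~Frolov,
Sov.\ J.\ Nucl.\ Phys.\ 6 (1968) 95; for a review that includes multi-photon final states
see V.G.~Gorshkov, Sov.\ Phys.\ Usp.\ 16 (1973) 322.
\bibitem{KL} R.~Kirschner and L.N.~Lipatov, Nucl.\ Phys.\ B213 (1983) 122.
\bibitem{CS} S.~Catani and M.H.~Seymour, Nucl.\ Phys.\ B485 (1997) 291.
\bibitem{BL} J.~Bartels and M.~Lublinsky, hep-ph/0308181.
\end{thebibliography}

\end{document}
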